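\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools, enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\tr}{tr}

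\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title[A Hilbert basis theorem for GL-algebras]{A Hilbert basis theorem for GL-algebras in bounded embedding dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a scheme-theoretic Hilbert basis theorem for all finitely generated $\GL$-algebras over an algebraically closed field of any characteristic. Given a $\GL$-stable ideal $I$ and an integer $s$, finitely many $\GL$-orbits in $I$ generate the extension of $I$ to every noetherian local ring of embedding dimension at most $s$. The case $s=0$ is Draisma's topological noetherianity theorem. Independence of $s$ is equivalent to noetherianity, which is open in characteristic zero and false in characteristic two.

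The proof rests on two technical results: an approximation theorem for tensors over valuation rings with an exponent independent of their size, and the construction of finite complexes which behave like resolutions on jets. These are combined by a cohomological argument on the Zariski--Riemann space of a regular local ring.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Coordinate rings of spaces of tensors are the basic examples of \emph{$\GL$-algebras}, i.e., commutative algebras in the category of polynomial representations of the infinite general linear group. The central question about them is whether Hilbert's basis theorem holds: in a finitely generated $\GL$-algebra, is every $\GL$-stable ideal generated by finitely many orbits? In characteristic zero the answer is yes in a few cases of low degree \cite{sno13, nss16, ss20}, and the general question is open \cite{cds26}. In positive characteristic the answer is yes for $k[x_1,x_2,\ldots]$, whose modules were analyzed by Ganapathy \cite{gan2}, but he has also found a counterexample in characteristic two \cite{gannon}. The one theorem that covers all degrees and all characteristics is due to Draisma \cite{dra19}. It concerns radical ideals, and so it ignores scheme structure.

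In this paper we prove a theorem of the same generality which does see scheme structure. It says that a failure of Hilbert's basis theorem can never be observed in bounded embedding dimension. Throughout, $k$ is an algebraically closed field of arbitrary characteristic.

\subsection{The main theorem}
A $\GL$-algebra $A$ can be evaluated on a finite dimensional vector space $V$ to give an ordinary algebra $A\{V\}$. For a $k$-algebra $R$, an \emph{$R$-point} of $A$ is a $k$-algebra homomorphism $x\colon A\{V\}\to R$ for some $V$, which we call the \emph{level} of $x$. For instance, if $A$ is the coordinate ring of a space of tensors, then $x$ is a tensor of any size with entries in $R$. For a $\GL$-ideal $I$, we write $I(x)$ for the ideal of $R$ generated by $x(I\{V\})$.

\begin{mainthm}[Hilbert basis theorem in bounded embedding dimension]\label{thm:main}
Let $A$ be a finitely generated $\GL$-algebra, let $I\subset A$ be a $\GL$-ideal, and let $s\ge 0$. There is a finitely generated $\GL$-ideal $J\subset I$ such that
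\[ J(x)=I(x) \]
for every noetherian local $k$-algebra $R$ of embedding dimension at most $s$ and every $R$-point $x$ of $A$.
\end{mainthm}

The same holds for submodules of finitely generated modules (Theorem~\ref{thm:modules}). We stress that neither the level of $x$ nor the length of $R/I(x)$ is bounded. For $s=0$ the rings $R$ are fields, and the statement is Draisma's theorem. At the other extreme, if one ideal $J$ works for all $s$ then $J=I$, as one sees by taking for $R$ the local rings of $A\{V\}$. So noetherianity is exactly the assertion that $J$ can be chosen independently of $s$. By \cite{gannon} this is false in general. We do not decide whether it holds in characteristic zero.

\begin{example}
Suppose $k$ has characteristic $p>0$, and let $\fm$ be the ideal of the variables in $k[x_1,x_2,\ldots]$. The $\GL$-ideals $\fm^p$ and $\fm^{[p]}=(x_1^p,x_2^p,\ldots)$ have the same extension to every local ring of embedding dimension at most one. They are distinguished by $k[t_1,t_2]/(t_1^p,t_2^p)$, in which $t_1^{p-1}t_2\ne0$.
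\end{example}

Geometrically, Theorem~\ref{thm:main} gives equations of bounded degree which are valid, with the correct scheme structure, on all families of bounded dimension. The following is immediate.

\begin{corollary}
Let $X$ be a closed $\GL$-subscheme of $\Spec(A)$, with $A$ finitely generated, and let $s\ge0$. There is an integer $d$ with the following property. For every $V$, every smooth variety $Y$ of dimension at most $s$, and every morphism $\phi\colon Y\to\Spec(A\{V\})$, the scheme $\phi^{-1}(X\{V\})$ is defined by the pullbacks of the equations of $X\{V\}$ of degree at most $d$.
\end{corollary}

This applies, in any characteristic, to the closures of the loci of tensors of bounded rank, slice rank, partition rank or strength.

\subsection{Chains of ideals}
Say that a $\GL$-ideal $I$ has \emph{width at most $s$} if each $I\{V\}$ is an intersection of kernels of homomorphisms to noetherian local $k$-algebras of embedding dimension at most $s$. Radical ideals have width zero. Integrally closed ideals have width at most one, by the valuative criterion \cite[\S6.8]{sh06}. Each individual ideal $I\{V\}$ satisfies the condition for some $s$, so what is being asked is uniformity in $V$.

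\begin{mainthm}\label{thm:acc}
For every $s$, the $\GL$-ideals of width at most $s$ in a finitely generated $\GL$-algebra satisfy the ascending chain condition.
\end{mainthm}

\begin{proof}[Proof of Theorem~\ref{thm:acc} assuming Theorem~\ref{thm:main}]
Let $I$ be the union of a chain $I_1\subset I_2\subset\cdots$ of such ideals. The ideal $J$ given by Theorem~\ref{thm:main} lies in some $I_i$. Every point of embedding dimension at most $s$ which kills $I_i$ therefore kills $I$. Hence $I=I_i$.
\end{proof}

\subsection{Strategy and technical results}
It is enough to treat $A=\Sym\{W\}$, with $W$ of finite length, and regular local rings $R$. We first handle valuation rings and then pass to higher dimension.

\subsubsection{Approximation}
Our first tool says that a tensor which nearly satisfies some equations is close to an exact solution, with a loss that does not depend on its size.

\begin{mainthm}[Approximation theorem]\label{thm:approx}
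Let $I$ be a $\GL$-ideal of $\Sym\{W\}$. There is an integer $e\ge1$ with the following property. Let $O\supset k$ be a valuation ring with algebraically closed fraction field, let $\rho\in O$ be a non-unit, and let $x$ be an $O$-point with $I(x)\subset\rho^eO$. Then there is an $O$-point $y$ of the same level with $I(y)=0$ and $y\equiv x \pmod\rho$.
\end{mainthm}

We prove this in Section~\ref{s:approx}. In Section~\ref{s:val} we combine it with a form of generic freeness (Section~\ref{s:retract}) to obtain the analogue of Theorem~\ref{thm:main} for valuation rings.

\subsubsection{Passing to higher dimension}
Knowing $J(x)=I(x)$ for valuation rings only shows that $I(x)$ is integral over $J(x)$ for general $R$. In other words, an element $f\in I(x)$ is a combination of the generators of $J(x)$ locally on some blow-up of $\Spec(R)$. The obstructions to gluing these local expressions lie in cohomology groups $H^1,\ldots,H^s$ of the blow-up, with coefficients in syzygies.

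Since noetherianity is not available, we cannot use a finitely generated resolution to control these syzygies. We use a finite complex that is exact only at one generic point. In Section~\ref{s:res} we show that its homology, evaluated on jets at any valuation point, dies once we lower the order of the jets and multiply by a bounded power of an auxiliary ideal. The auxiliary ideal cuts out a smaller $\GL$-variety, so noetherian induction lets us assume that the jets of $f$ are highly divisible by it. We can then kill the obstructions one at a time. There are only $s$ of them, and this is the one place where the bound on the dimension is needed. The argument is carried out in Section~\ref{s:proof}.

\subsection{Relation to other work}
\subsubsection{Topological noetherianity}
Draisma's theorem has been extended to general base rings \cite{bdd23} and, in characteristic zero, to the equivariant spectrum \cite{sno24}. It also underlies the theory of $\GL$-varieties \cite{bdes21, bds24}. These are results about closed sets. Applying Draisma's theorem to Weil restrictions handles artinian rings of bounded \emph{length}, but this does not give Theorem~\ref{thm:main} even for $s=1$. Our proof of Theorem~\ref{thm:approx} is Draisma's elimination argument, with estimates added.

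\subsubsection{Generic freeness}
Snowden \cite{sno21} proved generic freeness for modules over integral $\GL$-algebras in characteristic zero, and Ganapathy \cite[\S4]{gan2} extended this to positive characteristic. Proposition~\ref{prop:retract} is a variant of their results which keeps track of denominators. The inductive scheme of its proof is theirs.

\subsubsection{Classical commutative algebra}
In finitely many variables, Theorem~\ref{thm:approx} is a \L{}ojasiewicz inequality in the style of Greenberg \cite{gre66}. Our proof of that case follows the projection method of Ji--Koll\'ar--Shiffman \cite{jks92}. Different uniformity statements for arcs on $\GL$-varieties, in characteristic zero, are in \cite{bdes23, bdes26}. The gluing argument of Section~\ref{s:proof} is modelled on the proof of the Brian\c{c}on--Skoda theorem by Lipman--Teissier \cite{lt81}.

\subsection{Notation}
\begin{description}[align=right,labelwidth=2.5cm,leftmargin=!]
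\item[$k$] an algebraically closed field
\item[$U$, $V$] finite dimensional $k$-vector spaces
\item[$P$, $W$] polynomial representations of finite length
\item[$\langle f\rangle$] the submodule, or $\GL$-ideal, generated by $f$
\item[$O$] a valuation ring containing $k$
\item[$N(x)$] the specialization of a submodule $N$ at a point $x$ (Section~\ref{ss:points})
\item[$x^{(e)}$] the jet of order $e$ at $x$ (Section~\ref{ss:jets})
\item[$\tr$] truncation of jets
\end{description}

\section{Preliminaries}\label{s:prelim}

\subsection{Polynomial functors}\label{ss:functors}
We identify polynomial representations with polynomial functors; see \cite[\S2]{bds24}. All ideals and modules over a $\GL$-algebra are $\GL$-equivariant, and ``finitely generated'' means generated by a subfunctor of finite length. A module is \emph{induced} if it has the form $A\otimes P$. A $\GL$-algebra $D$ is \emph{integral} if every $D\{V\}$ is a domain, and $\fp\subset A$ is \emph{prime} if $A/\fp$ is integral.

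A linear map $g\colon U\to V$ induces a map $M\{U\}\to M\{V\}$, which we also call $g$. The elements $gf$ are the \emph{translates} of $f\in M\{U\}$. They span the subfunctor generated by $f$. As $k$ is infinite, if $g_t$ depends polynomially on $t$ then the coefficients of $g_tf$ lie in this subfunctor. The \emph{shift} of $M$ is $\Sh_U(M)\{V\}=M\{U\oplus V\}$.

Write $P'\prec P$ if there is a degree in which $P'$ and $P$ have different lengths, and $P'$ has smaller length in the largest such degree. This order is well-founded.

Suppose $P\neq 0$ has degree $d$. Choose a simple quotient $P\to L$ of degree $d$, written $z\mapsto\bar z$, with kernel $P'$. Given $U$, the projection $U\oplus V\to V$ induces a surjection $\lambda\colon\Sh_U(P)\to P\to L$. Put $P^\flat=\ker(\lambda)$. For $\phi\colon U\to V$, put $g_t=(\id,t\phi)\colon U\to U\oplus V$.

\begin{lemma}\label{lem:flat}
In this situation:
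\begin{enumerate}[label=(\alph*)]
\item $P'\prec P$ and $P^\flat\prec P$;
\item $\lambda(g_tz)=t^d\phi(\bar z)$ for all $z\in P\{U\}$;
\item the maps $L\{U\}\to L\{V\}$ induced by all $\phi\colon U\to V$ span $\Hom_k(L\{U\},L\{V\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\Sh_U(P)$ agrees with $P$ in degrees $\ge d$ \cite[Lemma~14]{dra19}. Part (b) holds because the composite of $g_t$ with the projection to $V$ is $t\phi$. For (c), the space $L\{U\oplus V\}$ is zero or a simple module for the monoid $\End(U\oplus V)$. By Burnside's theorem this monoid spans $\End_k(L\{U\oplus V\})$. Now compose with the inclusion of $U$ and the projection to $V$.
\end{proof}

\subsection{Points}\label{ss:points}
Let $x$ be an $R$-point of $A$ of level $V$ and let $F=A\otimes P$. Put $F(x)=R\otimes P\{V\}$. For a submodule $N\subset F$, let $N(x)\subset F(x)$ be the $R$-span of the image of $N\{V\}$. A complex $F_\bullet$ of induced modules specializes to a complex $F_\bullet(x)$ of free $R$-modules.

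Let $\iota\colon V\to U\oplus V$ be the inclusion, let $\pi\colon U\oplus V\to V$ satisfy $\pi\iota=\id$, and put $\tilde x=x\circ\pi$. Then $\iota$ and $\pi$ induce maps
\begin{equation}\label{eq:retract}
F(x)\xrightarrow{\ \iota\ }F(\tilde x)\xrightarrow{\ \pi\ }F(x)
\end{equation}
whose composite is the identity. These maps respect the specializations of all submodules, and commute with the specializations of all maps of induced modules. In particular $I(\tilde x)=I(x)$ for every ideal $I$.

A \emph{valuation point} is a point with values in a valuation ring $O\supset k$; fields are allowed. We write $|\cdot|$ for the valuation, in multiplicative notation. If $A$ is finitely generated, then $I(x)$ is a finitely generated ideal of $O$, hence principal. We write $|I(x)|$ for the value of a generator.

\begin{lemma}\label{lem:points}
Let $A$ be a finitely generated $\GL$-algebra.
\begin{enumerate}[label=(\alph*)]
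\item Let $h\in A\{U\}$ and let $x$ be a valuation point. One can choose $\pi$ as above so that $\tilde x(h)$ generates $\langle h\rangle(x)$.
\item If $J\subset\sqrt I$ and $J$ is finitely generated, then there is an $M\geq 1$ such that $|J(x)|^M\le|I(x)|$ for all valuation points $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ideal $\langle h\rangle(x)$ is generated by finitely many elements $x(gh)$ with $g\colon U\to V$, and so by one of them. For (a), take $\pi=(g,\id)$. For (b), write $J=\langle f_1,\ldots,f_r\rangle$ and choose $M$ with all $f_i^M\in I$. Then $J(x)$ is generated by a single $x(gf_i)$, and $(gf_i)^M\in I$.
\end{proof}

\subsection{Radical ideals}
We use Draisma's theorem in the following form.

\begin{theorem}[\cite{dra19}]\label{thm:draisma}
In a finitely generated $\GL$-algebra, radical $\GL$-ideals satisfy the ascending chain condition. In particular, each is the radical of a finitely generated ideal.
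\end{theorem}

\begin{lemma}\label{lem:components}
A proper radical ideal $\fr$ of a finitely generated $\GL$-algebra is either prime or the intersection of two strictly larger radical ideals. Hence it is a finite intersection of prime ideals.
\end{lemma}

\begin{proof}
Suppose $ab\in\fr\{U\}$ with $a,b\notin\fr$. Let $x$ be a $k$-point of level $V$ killing $\fr$. The polynomial functions $g\mapsto x(ga)$ and $g\mapsto x(gb)$ on $\Hom(U,V)$ have product zero, so one of them vanishes. By the Nullstellensatz, $\fr=\sqrt{\fr+\langle a\rangle}\cap\sqrt{\fr+\langle b\rangle}$. The last claim follows from Theorem~\ref{thm:draisma}.
\end{proof}

\subsection{Jets}\label{ss:jets}
Let $A=\Sym\{W\}$, and let $\fn\subset A$ be the ideal generated by $W$. (We allow $W$ to have a part of degree zero.) For $e\ge1$, the $\GL$-algebra $T^e=A/\fn^e$ has finite length. Let $\Delta\colon A\to A\otimes T^e$ be the homomorphism with $\Delta(w)=w\otimes1+1\otimes w$ for $w\in W$. The \emph{jet} of an $R$-point $x$ of level $V$ is the point
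\[ x^{(e)}=(x\otimes\id)\circ\Delta\colon A\{V\}\to R\otimes T^e\{V\}. \]
Thus $x^{(1)}=x$. For $e'\ge e$ we write $\tr$ for all maps induced by $T^{e'}\to T^e$.

For $F=A\otimes P$, let $F^{(e)}=A\otimes T^e\otimes P$ be the base change of $F$ along $\Delta$. We regard it as an induced $A$-module through the first factor. Maps of induced modules base change in the same way. For $N\subset F$, let $N^{(e)}\subset F^{(e)}$ be the $A\otimes T^e$-submodule generated by the image of $N$. Then
\[ F^{(e)}(x)=F(x^{(e)}),\qquad N^{(e)}(x)=N(x^{(e)}). \]
We will often use the following observation: \emph{every finitely generated $A$-submodule of $N^{(e)}$ is contained in $N_1^{(e)}$ for some finitely generated $N_1\subset N$.}

\section{Retractions}\label{s:retract}

The next result says that any submodule of an induced module is a direct summand up to a single denominator. The retraction is not equivariant. What matters is that the denominator is independent of $V$.

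\begin{proposition}\label{prop:retract}
Let $D$ be an integral $\GL$-algebra and let $N\subset D\otimes P$ be a submodule. There exist $U$, a nonzero $h\in D\{U\}$, and a finitely generated submodule $N'\subset N$ with the following property. For every $V$ there is a $D\{U\oplus V\}$-linear map
\[ \sigma\colon(D\otimes P)\{U\oplus V\}\to N'\{U\oplus V\} \]
whose restriction to $N\{U\oplus V\}$ is multiplication by $h$.
\end{proposition}

\begin{proof}
We induct on $P$, for all $D$ at once. The case $P=0$ is trivial. Otherwise choose $L$ and $P'$ as in Section~\ref{ss:functors}. If $N\subset D\otimes P'$, apply the inductive hypothesis to $P'$, and precompose $\sigma$ with the map induced by a linear retraction $P\{U\oplus V\}\to P'\{U\oplus V\}$.

So suppose some $f\in N\{U_1\}$ has nonzero image $\sum_i a_i\otimes\bar z_i$ in $(D\otimes L)\{U_1\}$, where the $\bar z_i$ form a basis of $L\{U_1\}$. We may assume that $h_1\coloneqq a_1$ is nonzero. Put $D_1=\Sh_{U_1}(D)$, and extend $\lambda$ to a map $D_1\otimes\Sh_{U_1}(P)\to D_1\otimes L$. Its kernel is $D_1\otimes P^\flat$.

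By Lemma~\ref{lem:flat}(b), the coefficient of $t^d$ in $\lambda(g_tf)$ is $\sum_i a_i\otimes\phi(\bar z_i)$. By Lemma~\ref{lem:flat}(c), it follows that the image of $\langle f\rangle\{U_1\oplus V\}$ under $\lambda$ contains $h_1\otimes L\{V\}$. Hence for every $V$ there is a $D_1\{V\}$-linear map
\[ \tau\colon(D_1\otimes L)\{V\}\to\langle f\rangle\{U_1\oplus V\}\quad\text{with}\quad\lambda\tau=h_1. \]
The map $\theta=h_1-\tau\lambda$ takes values in $D_1\otimes P^\flat$. It sends $\Sh_{U_1}(N)$ into
\[ N^\flat\coloneqq\Sh_{U_1}(N)\cap(D_1\otimes P^\flat). \]

Apply the inductive hypothesis to $N^\flat\subset D_1\otimes P^\flat$. We obtain $U_2$, $h_2$, maps $\sigma_2$, and a finitely generated submodule of $N^\flat$. The latter lies in $\Sh_{U_1}(N_2)$ for some finitely generated $N_2\subset N$. Put $U=U_1\oplus U_2$, $h=h_1h_2$ and $N'=\langle f\rangle+N_2$. Using $\tau$ and $\theta$ for the space $U_2\oplus V$, define
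\[ \sigma=h_2\tau\lambda+\sigma_2\theta. \]
On $N\{U\oplus V\}$ this equals $h_2\tau\lambda+h_2(h_1-\tau\lambda)=h$.
\end{proof}

\begin{remark}\label{rmk:common}
One may enlarge $U$, and multiply $h$ by any nonzero element of $D\{U\}$. Finitely many applications of the proposition can therefore share the same $U$ and $h$.
\end{remark}

\section{Approximation Theorem}\label{s:approx}

In this section $A=\Sym\{W\}$, and the fraction field $K$ of $O$ is algebraically closed. We call an integer $e$ as in Theorem~\ref{thm:approx} an \emph{exponent} for $I$.

\subsection{Finitely many variables}

\begin{lemma}\label{lem:finite}
Theorem~\ref{thm:approx} holds if $W$ has degree zero, i.e., if $A=k[w_1,\ldots,w_r]$.
\end{lemma}

\begin{proof}
If $I=A$ there is nothing to prove, since $\rho$ is not a unit. Otherwise $I$ contains a product of finitely many primes, each of which contains $I$. So it suffices to treat a prime ideal $I=\fp$.

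By Noether normalization there is a polynomial subring $B\subset A$ which injects into $A/\fp$ and over which $A/\fp$ is finite, of generic degree $e$ say. Let $\overline B$ be the integral closure of $B$ in an algebraic closure of $\Frac(B)$. Let $u_1,\ldots,u_r$ be indeterminates. The characteristic polynomial of $\sum u_iw_i$, acting on $\Frac(A/\fp)$ over $\Frac(B)$, is
\[ \chi(Z)=\prod_{\nu=1}^e\Big(Z-\sum_iu_i\,\sigma_\nu(w_i)\Big), \]
for certain $B$-algebra maps $\sigma_\nu\colon A/\fp\to\overline B$, possibly repeated. Since $B$ is normal, $\chi\in B[u,Z]$. By Cayley--Hamilton, $\chi(\sum u_iw_i)\in A[u]$ has coefficients in $\fp$.

Given $x\colon A\to O$, extend $x|_B$ to a map $\overline B\to O$, and let $y_\nu$ be its composite with $\sigma_\nu$. Each $y_\nu$ is an $O$-point killing $\fp$. The polynomial
\[ \prod_\nu\sum_iu_i\,\big(x(w_i)-y_\nu(w_i)\big) \]
has coefficients in $\fp(x)$. Gauss's lemma gives $\prod_\nu\max_i|x(w_i)-y_\nu(w_i)|\le|\fp(x)|$. So $e$ is an exponent.
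\end{proof}

\subsection{Elimination}
Now suppose $W$ has degree $d\ge1$. Choose $L$ and $W'$ as in Section~\ref{ss:functors} and put $A'=\Sym\{W'\}$. Given $U$, put $A^\flat=\Sym\{W^\flat\}\subset\Sh_U(A)$. Note that $A^\flat$ contains $A\{U\}$ and $\Sh_U(A')$.

\begin{lemma}\label{lem:elim}
Let $\fr\subset A$ be an ideal and put $\fr'=\fr\cap A'$. Suppose $\fr\ne\fr'A$. Then there exist $U$, elements $f\in\fr\{U\}$ and $h\in A\{U\}\setminus\fr\{U\}$, and a power $q$ of the characteristic exponent of $k$, with the following property. For every $V$ and every $w\in W\{U\oplus V\}$ there is $b_w\in A^\flat\{V\}$ with
\[ hw^q-b_w\in\langle f\rangle. \]
\end{lemma}

\begin{proof}
Choose $U$ with $\fr\{U\}\ne(\fr'A)\{U\}$. Write $A\{U\}=A'\{U\}[z_1,\ldots,z_r]$, where the $z_i\in W\{U\}$ have degree $d$ and lift a basis of $L\{U\}$. Take $f\in\fr\{U\}\setminus\fr'A$ of least total degree in the $z_i$. After deleting terms, we may assume that no nonzero coefficient of $f$ lies in $\fr'$. The element $f$ is not constant in the $z_i$, since $\fr\cap A'=\fr'$.

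Let $q$ be the largest power of the characteristic such that $f$ is a polynomial in $z_1^q,\ldots,z_r^q$; in characteristic zero, let $q=1$. Put $h_i=\partial f/\partial(z_i^q)$. After renumbering, $h\coloneqq h_1$ is nonzero. It does not lie in $\fr'A$ and has smaller degree than $f$, so $h\notin\fr$.

Let $\phi\colon U\to V$. By Lemma~\ref{lem:flat}(b) we have $g_tz_i=c_i(t)+t^d\phi(z_i)$, where $c_i(t)\in W^\flat\{V\}[t]$ and $c_i(0)=z_i$. Also $g_t$ maps $A'\{U\}$ into $A^\flat\{V\}[t]$. Since $(g_tz_i)^q=c_i(t)^q+t^{dq}\phi(z_i)^q$, the coefficient of $t^{dq}$ in $g_tf$ lies in
\[ \sum_ih_i\,\phi(z_i)^q+A^\flat\{V\}. \]
This coefficient belongs to $\langle f\rangle$.

Now let $w\in W\{U\oplus V\}$. By Lemma~\ref{lem:flat}(c) there are scalars $a_j$ and maps $\phi_j$ such that $\sum_ja_j\phi_j(\bar z_i)$ equals $\lambda(w)$ for $i=1$ and is zero for $i>1$. Take the combination, with weights $a_j^q$, of the corresponding elements of $\langle f\rangle$. It lies in
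\[ \sum_ih_i\Big(\sum_ja_j\phi_j(z_i)\Big)^q+A^\flat\{V\}=hw^q+A^\flat\{V\}. \qedhere \]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:approx}}
We induct on $W$; Lemma~\ref{lem:finite} is the base case. For fixed $W$ we use noetherian induction on $\fr=\sqrt I$. The case $\rho=0$ is trivial, so assume $\rho\ne0$. Keep the notation above.

First suppose $\fr=\fr'A$. Choose a finitely generated ideal $J'\subset A'$ with radical $\fr'$. Since $W'\prec W$, it has an exponent $e'$. By Lemma~\ref{lem:points}(b) there is an $M$ with $|J'(x)|^M\le|I(x)|$ for all $x$. If $|I(x)|\le|\rho|^{Me'}$, then $x|_{A'}$ is congruent modulo $\rho$ to a point $y'$ of $A'$ which kills $J'$, and hence kills $\fr'$. Extend $y'$ to a point $y$ of $A$ which agrees with $x$ on a linear complement of $W'\{V\}$ in $W\{V\}$. Then $y$ kills $\fr$ and $y\equiv x\pmod\rho$.

Now suppose $\fr\ne\fr'A$, and take $U,f,h,q$ from Lemma~\ref{lem:elim}. The ideal $I+\langle h\rangle$ has strictly larger radical than $I$, so it has an exponent $e_1$. Put $\fr^\flat=\Sh_U(\fr)\cap A^\flat$ and choose a finitely generated ideal $J^\flat\subset A^\flat$ with radical $\fr^\flat$. Since $W^\flat\prec W$, it has an exponent $e_2$. By Lemma~\ref{lem:points}(b), applied to $\Sh_U(A)$ and to $A$, there is an $M$ such that
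\[ |J^\flat(\tilde x)|^M\le|I(\tilde x)|\quad\text{and}\quad|\langle f\rangle(\tilde x)|^M\le|I(\tilde x)| \]
for all valuation points $\tilde x$ of $A$ with level of the form $U\oplus V$. We claim that $e=Me_2(e_1+q)$ is an exponent for $I$.

Let $x$ have level $V$ and satisfy $|I(x)|\le|\rho|^e$. If $|\langle h\rangle(x)|\le|\rho|^{e_1}$, we are done by the choice of $e_1$. Otherwise Lemma~\ref{lem:points}(a) gives $\tilde x=x\circ\pi$ with $|\tilde x(h)|>|\rho|^{e_1}$. Put $\rho_1=\rho^{e_1+q}$. Then $|J^\flat(\tilde x)|\le|\rho_1|^{e_2}$. So there is a point $y^\flat\colon A^\flat\{V\}\to O$ which kills $\fr^\flat$ and is congruent to $\tilde x|_{A^\flat}$ modulo $\rho_1$. In particular $|y^\flat(h)|=|\tilde x(h)|\ne0$.

By Lemma~\ref{lem:elim}, the inclusion
\[ (A^\flat/\fr^\flat)\{V\}[1/h]\subset(A/\fr)\{U\oplus V\}[1/h] \]
is an integral extension. So $y^\flat$ extends to a homomorphism $\tilde y\colon A\{U\oplus V\}\to K$ killing $\fr$. For $w\in W\{U\oplus V\}$ we have
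\[ y^\flat(h)\big(\tilde y(w)-\tilde x(w)\big)^q=y^\flat(b_w)-y^\flat(h)\tilde x(w)^q\equiv\tilde x(b_w-hw^q)\equiv0\pmod{\rho_1}. \]
Hence $|\tilde y(w)-\tilde x(w)|\le|\rho|$. Thus $\tilde y$ takes values in $O$ and is congruent to $\tilde x$ modulo $\rho$. The point $y=\tilde y\circ\iota$ has the required properties. \qed

\section{Valuation rings}\label{s:val}

From now on $A=\Sym\{W\}$, until the last subsection of the paper.

\begin{theorem}\label{thm:val}
Let $N$ be a submodule of $F=A\otimes P$. There is a finitely generated $N'\subset N$ such that $N'(x)=N(x)$ for all valuation points $x$.
\end{theorem}

\begin{proof}
Extensions of valuation rings are faithfully flat, so we need only consider rings $O$ with algebraically closed fraction field. We prove by noetherian induction on a radical ideal $\fr$ that the statement holds, for all $P$ and $N$, for the points with $\fr(x)=0$. The theorem is the case $\fr=0$. If $\fr=A$ there are no such points. If $\fr$ is the intersection of two strictly larger radical ideals, then each such point kills one of them, and we are done. So assume $\fr$ is prime.

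Apply Proposition~\ref{prop:retract} to the image of $N$ in $(A/\fr)\otimes P$. Lift the resulting data to an element $h\in A\{U\}\setminus\fr$ and a finitely generated $N_1\subset N$. Let $e$ be an exponent for $I=\fr+\langle h\rangle$. Apply the inductive hypothesis for $\sqrt I$ to $N^{(e)}\subset F^{(e)}$. This gives a finitely generated $N_2\subset N$ with
\[ N_2(y^{(e)})=N(y^{(e)})\quad\text{whenever }I(y)=0. \]
Let $x$ be a point of level $V$ with $\fr(x)=0$, and let $\eta$ generate $I(x)=\langle h\rangle(x)$. We claim that
\begin{equation}\label{eq:two}
N(x)\subset N_2(x)+\eta F(x)\qquad\text{and}\qquad N(x)\cap\eta F(x)\subset N_1(x).
\end{equation}
These imply $N(x)=N_1(x)+N_2(x)$, which completes the induction.

The first inclusion is trivial if $\eta$ is a unit. Otherwise write $\eta=\rho^e$, and choose $y\equiv x\pmod\rho$ with $I(y)=0$. There is an $O$-algebra homomorphism $O\otimes T^e\{V\}\to O/\eta$ sending $w\in W\{V\}$ to $x(w)-y(w)$. Its composite with $y^{(e)}$ is the reduction of $x$. Hence $N_2(x)$ and $N(x)$ agree modulo $\eta$.

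The second inclusion is trivial if $\eta=0$. Otherwise choose $\tilde x=x\circ\pi$ as in Lemma~\ref{lem:points}(a). We may assume $\tilde x(h)=\eta$. The retraction specializes to an $O$-linear map $\sigma\colon F(\tilde x)\to N_1(\tilde x)$ which is multiplication by $\eta$ on $N(\tilde x)$. If $v=\eta v'$ lies in $N(x)$, then
\[ \eta\,\iota v=\sigma(\iota v)=\eta\,\sigma(\iota v'). \]
So $\iota v\in N_1(\tilde x)$, and $v=\pi\iota v\in N_1(x)$.
\end{proof}

\begin{corollary}\label{cor:null}
For every ideal $I\subset A$ there is an $M$ such that $|\sqrt I(x)|^M\le|I(x)|$ for all valuation points $x$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:val} to $\sqrt I$, and then use Lemma~\ref{lem:points}(b).
\end{proof}

\section{Approximate resolutions}\label{s:res}

Throughout this section we fix integers $s,\ell\ge1$, a radical ideal $\fr\ne A$, an induced module $F_0=A\otimes P$, and a submodule $N\subset F_0$ containing $\fr^\ell F_0$. Put
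\[ e_j=(1+\ell^2)^{s+1-j}\qquad(0\le j\le s+1). \]
Thus $e_{s+1}=1$ and $e_j=e_{j+1}+\ell\cdot\ell e_{j+1}$. Our goal is the following result.

\begin{proposition}\label{prop:res}
There exist a complex $F_{s+1}\to\cdots\to F_1\to F_0$ of finitely generated induced modules with $\partial F_1\subset N$, and an ideal $I\supsetneq\fr$, such that the following hold. Let $x$ be any valuation point and let $\zeta$ generate $I(x)$.
\begin{enumerate}[label=(\alph*)]
\item For $1\le j\le s$, the map
\[ \zeta^{\ell e_{j+1}}\tr\colon H_j\big(F_\bullet(x^{(e_j)})\big)\to H_j\big(F_\bullet(x^{(e_{j+1})})\big) \]
is zero.
\item Let $m\ge0$ and put $m'=m+\ell e_1(m+1)$. Then
\[ \tr\Big(N(x^{(e_0)})\cap\zeta^{m'}F_0(x^{(e_0)})\Big)\subset\zeta^m\,\partial F_1(x^{(e_1)}). \]
\end{enumerate}
\end{proposition}

\subsection{Construction of the complex}
By Theorem~\ref{thm:val}, there is a finite length subfunctor $Q\subset\fr^\ell$ which generates $\fr(x)^\ell$ at every valuation point $x$. Put $Z_0=N$. Suppose $F_j$ has been constructed, and for $j\ge1$ put $Z_j=\ker(F_j\to F_{j-1})$. Applying Theorem~\ref{thm:val} to $Z_j^{(e_0)}$, we find a finite length subfunctor $E_j\subset Z_j$ such that
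\begin{equation}\label{eq:jets}
(AE_j)(x^{(e_0)})=Z_j(x^{(e_0)})\quad\text{for all valuation points }x.
\end{equation}
Put $F_{j+1}=(A\otimes E_j)\oplus(Q\otimes F_j)$. On the first summand, $\partial$ is the natural map. On the second we define
\[ \partial(q\otimes a)=qa-q\otimes\partial a, \]
where the last term is omitted for $j=0$. By induction on $j$, this element lies in $Z_j$. So we obtain a complex with $\partial F_1\subset N$. The maps $a\mapsto q\otimes a$ show that every $q\in Q\{V\}$ is null-homotopic on $F_\bullet\{V\}$ in degrees $0,\ldots,s$.

\begin{lemma}\label{lem:kill}
Let $x$ be a valuation point and let $\delta$ generate $\fr(x)$. Then $\delta^{\ell e}$ annihilates $H_j(F_\bullet(x^{(e)}))$ for all $e\geq 1$ and $0\le j\le s$.
\end{lemma}

\begin{proof}
Choose $q\in Q\{V\}$ with $|x(q)|=|\delta|^\ell$. The element $x^{(e)}(q)$ annihilates these homology groups. It has the form $x(q)+\nu$ with $\nu^e=0$, so it divides $x(q)^e$.
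\end{proof}

\subsection{Exactness at a generic point}
By Lemma~\ref{lem:components}, we can write $\fr=\fp\cap\fr_1$, with $\fp$ prime and $\fr_1\not\subset\fp$. (If $\fr$ is prime, take $\fr_1=A$.) Fix $h_0\in\fr_1\{U_0\}\setminus\fp$, so that $h_0\fp\subset\fr$. Put $D=A/\fp$.

\begin{lemma}\label{lem:generic}
Suppose $V\supset U_0$. Let $K=\Frac(D\{V\})$, and let $y\colon A\{V\}\to K$ be the natural point. For all $e\ge1$ and $1\le j\le s$, the map
\[ \tr\colon H_j\big(F_\bullet(y^{(e+\ell)})\big)\to H_j\big(F_\bullet(y^{(e)})\big) \]
is zero.
\end{lemma}

\begin{proof}
We evaluate everything on $V$ and suppress $V$ from the notation. Let $(S,\fm)$ be the localization of $K\otimes A$ at the kernel of the $K$-algebra map $K\otimes A\to K$ induced by $y$. It is a regular local ring, flat over $A_\fp$. Moreover $S/\fm^e=K\otimes T^e$, and the map $A\to S/\fm^e$ is $y^{(e)}$. Since $k$ is perfect, $D$ is generically smooth, so $S/\fp S$ is regular. Thus $\fp S$ is generated by part $u_1,\ldots,u_c$ of a regular system of parameters.

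Put $M=S\otimes_A(F_0/N)$. We first show that
\begin{equation}\label{eq:tor}
\Tor_i^S(M,S/\fm^{e+\ell})\to\Tor_i^S(M,S/\fm^e)\quad\text{is zero for all }i,e\ge1.
\end{equation}
Since $h_0$ is a unit in $A_\fp$, the module $(F_0/N)_\fp$ is killed by $\fp^\ell$. So $M$ has a filtration with $\ell$ steps whose quotients are free $S/\fp S$-modules. By the long exact sequence of $\Tor$, it suffices to prove \eqref{eq:tor} for the module $S/\fp S$, with $1$ in place of $\ell$.

In that case the $\Tor$ groups are the Koszul homology of $u_1,\ldots,u_c$ on $S/\fm^{e+1}$ and $S/\fm^e$. These rings are truncated polynomial rings over $K$ in the regular parameters, and the Koszul complexes are graded. A homogeneous cycle over $S/\fm^{e+1}$ whose coefficients have degree less than $e$ is a cycle over the polynomial ring, and hence a boundary. One whose coefficients have degree $e$ maps to zero. This proves \eqref{eq:tor}.

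Next we show by induction on $j$ that $S\otimes\partial F_{j+1}=S\otimes Z_j$ for $0\le j\le s$. Write $F$, $Z$ and $B$ for the base changes to $S$ of $F_j$, $Z_j$ and $\partial F_{j+1}$. By flatness and induction, $F/Z$ is a $j$-th syzygy of $M$. So there are natural isomorphisms
\[ (Z\cap\fm^eF)/\fm^eZ\cong\Tor_{j+1}^S(M,S/\fm^e). \]
By \eqref{eq:tor} we get $Z\cap\fm^{\ell+1}F\subset\fm Z$. Applying \eqref{eq:jets} to $y$ gives $Z\subset B+\fm^{e_0}F$, and $e_0\ge\ell+1$. Hence $Z=B+\fm Z$, and $Z=B$ by Nakayama's lemma.

Therefore $H_j(F_\bullet(y^{(e)}))=\Tor_j^S(M,S/\fm^e)$ for $j\le s$, and the lemma follows from \eqref{eq:tor}.
\end{proof}

\subsection{A homotopy}
We now spread out Lemma~\ref{lem:generic} to all valuation points, including those which do not kill $\fr$.

\begin{lemma}\label{lem:homotopy}
There exist $U$ and $h\in A\{U\}\setminus\fr$ with the following property. Let $x$ be an $O$-point, and let $\eta$ and $\delta$ generate $\langle h\rangle(x)$ and $\fr(x)$. For $1\le j\le s$ and $1\le e\le e_0$, there are $O$-linear maps $\alpha,\beta,\epsilon$ such that
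\begin{equation}\label{eq:homotopy}
\eta\tr=\partial\alpha+\beta\partial+\delta\epsilon
\end{equation}
as maps $F_j(x^{(e+\ell)})\to F_j(x^{(e)})$. Here $\alpha\colon F_j(x^{(e+\ell)})\to F_{j+1}(x^{(e)})$ and $\beta\colon F_{j-1}(x^{(e+\ell)})\to F_j(x^{(e)})$.
\end{lemma}

\begin{proof}
Let $C_\bullet=D\otimes_AF_\bullet^{(e+\ell)}$ and $C'_\bullet=D\otimes_AF_\bullet^{(e)}$. These are complexes of finitely generated induced $D$-modules. Apply Proposition~\ref{prop:retract} to $\partial C_j\subset C_{j-1}$ and to $\partial C'_{j+1}\subset C'_j$. By Remark~\ref{rmk:common}, we may use the same $U\supset U_0$ and the same nonzero $h_1\in D\{U\}$ for all the finitely many pairs $(j,e)$.

Evaluate on $U\oplus V$. Since the terms of the complexes are free, the two retractions lift to linear maps
\[ \tau\colon C_{j-1}\to C_j\qquad\text{and}\qquad\tau'\colon C'_j\to C'_{j+1} \]
such that $\partial\tau$ and $\partial\tau'$ act on boundaries as multiplication by $h_1$. As $C'_j$ is torsion-free, $\partial\tau'$ also acts as $h_1$ on any element having a nonzero multiple that is a boundary.

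The map $\gamma=h_1-\tau\partial$ sends $C_j$ to cycles. By Lemma~\ref{lem:generic}, every element in the image of $\tr\gamma$ has a nonzero multiple that is a boundary. So $h_1\tr\gamma=\partial\tau'\tr\gamma$, that is,
\[ h_1^2\tr=\partial(\tau'\tr\gamma)+(h_1\tr\tau)\partial. \]
Lift $h_1$ and the two maps in parentheses to $A\{U\oplus V\}$, and multiply by $h_0$. Put $h=h_0h_1^2$, which does not lie in $\fp$. We obtain maps $\alpha$ and $\beta$ over $A\{U\oplus V\}$ such that the matrix of $h\tr-\partial\alpha-\beta\partial$ has entries in $h_0\fp\subset\fr$.

Given $x$ of level $V$, specialize this identity at the point $\tilde x$ of Lemma~\ref{lem:points}(a). This gives \eqref{eq:homotopy} for $\tilde x$. Composing with the maps $\iota$ and $\pi$ of \eqref{eq:retract}, which commute with $\partial$ and $\tr$, gives it for $x$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:res}}
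Take $I=\fr+\langle h\rangle$. With the notation of Lemma~\ref{lem:homotopy}, we have $|\zeta|=\max(|\eta|,|\delta|)$.

(a) Let $a$ be a cycle in $F_j(x^{(e+\ell)})$. By \eqref{eq:homotopy}, $\eta\tr(a)=\partial\alpha(a)+\delta\epsilon(a)$. So $\delta\epsilon(a)$ is a cycle. As the complex is torsion-free over $O$, either $\delta=0$ or $\epsilon(a)$ is a cycle. Thus on homology, the image of $\eta\tr$ lies in $\delta H_j(F_\bullet(x^{(e)}))$.

Put $c=\ell e_{j+1}$, so that $e_j=e_{j+1}+c\ell$. Iterating $c$ times, we see that $\eta^c\tr$ maps $H_j(F_\bullet(x^{(e_j)}))$ into $\delta^cH_j(F_\bullet(x^{(e_{j+1})}))$. The latter is zero by Lemma~\ref{lem:kill}. So both $\eta^c\tr$ and $\delta^c\tr$ vanish on homology, and hence so does $\zeta^c\tr$.

(b) Let $v\in N(x^{(e_0)})\cap\zeta^{m'}F_0(x^{(e_0)})$ and put $c=\ell e_1$. If $|\delta|\ge|\zeta|^{m+1}$, then $\zeta^{m'}$ is a multiple of $\zeta^m\delta^c$. By Lemma~\ref{lem:kill},
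\[ \tr(v)\in\zeta^m\delta^cF_0(x^{(e_1)})\subset\zeta^m\,\partial F_1(x^{(e_1)}). \]

Otherwise $|\delta|<|\zeta|^{m+1}$, so $|\eta|=|\zeta|\ne0$. Let $v'$ be the truncation of $v$ to order $e_1+\ell$. By \eqref{eq:jets} with $j=0$, we have $v'=\partial a$ for some $a\in F_1(x^{(e_1+\ell)})$. Apply \eqref{eq:homotopy} to $a$, with $j=1$ and $e=e_1$, and then apply $\partial$. This gives
\[ \eta\tr(v')=\partial\beta(v')+\delta\,\partial\epsilon(a). \]
Both $v'$ and $\delta$ are divisible by $\zeta^{m+1}$, so the right side lies in $\zeta^{m+1}\partial F_1(x^{(e_1)})$. Now cancel $\eta$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

\subsection{Descent from valuation rings}
We need the following theorem. In characteristic zero it follows from resolution of singularities, and in general it is due to Bhatt.

\begin{theorem}[{\cite[Theorem~1.2]{bha18}}]\label{thm:bhatt}
If $R$ is a regular ring and $Y\to\Spec(R)$ is proper and surjective, then $R\to\mathrm{R}\Gamma(Y,\cO_Y)$ splits in the derived category of $R$-modules.
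\end{theorem}

\begin{lemma}\label{lem:descent}
Let $R$ be a regular local ring of dimension at most $s$ and let $\fa\subset R$ be a nonzero ideal. Let
\[ C^1_\bullet\to C^2_\bullet\to\cdots\to C^{s+1}_\bullet \]
be maps of bounded complexes of finite free $R$-modules, in non-negative homological degrees. Let $m_1\ge\cdots\ge m_{s+1}=0$ be integers and let $v\in C^1_0$. Suppose that for every valuation ring $O$ with $R\subset O\subset\Frac(R)$, and a generator $\zeta$ of $\fa O$, the following hold:
\begin{enumerate}[label=(\roman*)]
\item $v\in\zeta^{m_1}\partial(O\otimes C^1_1)$;
\item for $1\le j\le s$, the map $H_j(O\otimes C^j_\bullet)\to H_j(O\otimes C^{j+1}_\bullet)$ is annihilated by $\zeta^{m_j-m_{j+1}}$.
\end{enumerate}
Then the image of $v$ in $C^{s+1}_0$ is a boundary.
\end{lemma}

\begin{proof}
Let $\fX=\varprojlim Y$ be the Zariski--Riemann space of $R$, the limit being over the blow-ups $Y$ of $\Spec(R)$ in nonzero ideals. The stalks of $\cO_\fX$ are the rings $O$ in the statement. The space $\fX$ is spectral of dimension at most $s$, so $H^i(\fX,-)=0$ for $i>s$ \cite[Tag~0A3G]{stacks}. Also $H^i(\fX,\cO_\fX)=\varinjlim H^i(Y,\cO_Y)$ \cite[Tag~0A37]{stacks}. It follows from Theorem~\ref{thm:bhatt} that the map
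\begin{equation}\label{eq:inj}
H_0(C^{s+1}_\bullet)\to\bH^0(\fX,\cO_\fX\otimes_RC^{s+1}_\bullet)=\varinjlim\bH^0(Y,\cO_Y\otimes_RC^{s+1}_\bullet)
\end{equation}
is injective.

The ideal sheaf $\cL=\fa\cO_\fX$ is invertible. Put $\cC^j=\cL^{m_j}\otimes_RC^j_\bullet$. The inclusions $\cL^{m_j}\subset\cL^{m_{j+1}}$ give maps $\cC^j\to\cC^{j+1}$. Write $\cH_i$ for homology sheaves. By (ii), checked on stalks, the map $\cH_j(\cC^j)\to\cH_j(\cC^{j+1})$ is zero for $1\le j\le s$. By (i), the element $v$ is a global section of $\cC^1_0$ whose image in $\cH_0(\cC^1)$ is zero.

For a complex $\cC$, let $\tau_{\ge j}\cC$ be the canonical truncation which keeps the homology in degrees $\ge j$. We have natural exact sequences
\[ \bH^0(\fX,\tau_{\ge j+1}\cC)\to\bH^0(\fX,\tau_{\ge j}\cC)\to H^j(\fX,\cH_j(\cC)). \]
So the class of $v$ comes from $\bH^0(\fX,\tau_{\ge1}\cC^1)$. Suppose its image in $\bH^0(\fX,\cC^j)$ comes from a class on $\tau_{\ge j}\cC^j$. The image of that class on $\tau_{\ge j}\cC^{j+1}$ maps to zero in $H^j(\fX,\cH_j(\cC^{j+1}))$, and so comes from $\tau_{\ge j+1}\cC^{j+1}$.

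By induction, the image of $v$ in $\bH^0(\fX,\cC^{s+1})$ comes from $\bH^0(\fX,\tau_{\ge s+1}\cC^{s+1})$. This group vanishes because $H^i(\fX,-)=0$ for $i>s$. The lemma now follows from the injectivity of \eqref{eq:inj}.
\end{proof}

\subsection{The induction}
Fix $s\ge1$. A \emph{test point} is a point of $A=\Sym\{W\}$ with values in a regular local $k$-algebra of dimension at most $s$.

\begin{proposition}\label{prop:induction}
Let $\fr\subset A$ be a radical ideal, let $\ell\ge1$, and let $N\subset F_0=A\otimes P$ be a submodule. There is a finitely generated $N'\subset N$ such that
\[ N(x)\subset N'(x)+\fr(x)^\ell F_0(x) \]
for all test points $x$.
\end{proposition}

\begin{proof}
We use noetherian induction on $\fr$, for all $\ell$, $P$ and $N$ at once. The case $\fr=A$ is trivial. Every finitely generated submodule of $N+\fr^\ell F_0$ lies in $N'+\fr^\ell F_0$ for some finitely generated $N'\subset N$. So we may assume that $N$ contains $\fr^\ell F_0$.

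Take $F_\bullet$, $I$ and the integers $e_j$ from Proposition~\ref{prop:res}. Put $N_1=\partial F_1$, a finitely generated submodule of $N$. Define
\[ m_{s+1}=0,\qquad m_j=m_{j+1}+\ell e_{j+1}\quad(1\le j\le s),\qquad m'=m_1+\ell e_1(m_1+1). \]
The ideal $\fr'=\sqrt I$ strictly contains $\fr$. Let $M$ be the integer given by Corollary~\ref{cor:null} for $I$. Apply the inductive hypothesis to $\fr'$, the integer $Mm'$, and the submodule $N^{(e_0)}\subset F_0^{(e_0)}$. This gives a finitely generated $N_2\subset N$ such that
\begin{equation}\label{eq:deep}
N(x^{(e_0)})\subset N_2(x^{(e_0)})+\fr'(x)^{Mm'}F_0(x^{(e_0)})
\end{equation}
for all test points $x$. We show that $N(x)=N_1(x)+N_2(x)$ for all such $x$.

Let $x$ take values in $R$. Every element of $N(x)$ is the truncation of an element of $N(x^{(e_0)})$. By \eqref{eq:deep}, it therefore suffices to show that every element
\[ v_0\in N(x^{(e_0)})\cap\fr'(x)^{Mm'}F_0(x^{(e_0)}) \]
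has its truncation to $F_0(x)$ in $N_1(x)$. If $I(x)=0$, then $\fr'(x)=0$ because $R$ is reduced, and so $v_0=0$. Assume then that $\fa=I(x)$ is nonzero.

We apply Lemma~\ref{lem:descent} to the complexes $C^j_\bullet=F_\bullet(x^{(e_j)})$, the truncation maps between them, and the truncation $v\in C^1_0$ of $v_0$. Let $O$ be a valuation ring between $R$ and $\Frac(R)$, and let $\zeta$ generate $\fa O$. Composing $x$ with $R\to O$ gives a valuation point. By the choice of $M$, the element $v_0$ is divisible by $\zeta^{m'}$ over $O$. So Proposition~\ref{prop:res}(b), with $m=m_1$, gives condition (i). Proposition~\ref{prop:res}(a) gives condition (ii).

Since $C^{s+1}_\bullet=F_\bullet(x)$, we conclude that the truncation of $v_0$ to $F_0(x)$ lies in $\partial F_1(x)=N_1(x)$.
\end{proof}

\subsection{Conclusion}
Theorem~\ref{thm:main} is the case $M=A$ of the following result.

\begin{theorem}\label{thm:modules}
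Let $A$ be a finitely generated $\GL$-algebra, let $M$ be a finitely generated $A$-module, let $N\subset M$ be a submodule, and let $s\ge0$. There is a finitely generated submodule $N'\subset N$ with the following property. For every noetherian local $k$-algebra $R$ of embedding dimension at most $s$ and every homomorphism $x\colon A\{V\}\to R$, the images of $N'\{V\}$ and $N\{V\}$ generate the same submodule of $R\otimes_{A\{V\}}M\{V\}$.
\end{theorem}

\begin{proof}
We may assume $s\ge1$. Write $A$ as a quotient of $\Sym\{W\}$ and $M$ as a quotient of $\Sym\{W\}\otimes P$, and replace $N$ by its preimage. This reduces us to the case $A=\Sym\{W\}$ and $M=A\otimes P$. Proposition~\ref{prop:induction} with $\fr=0$ gives a finitely generated $N'\subset N$ with $N'(x)=N(x)$ for all test points.

Now let $x$ be an $R$-point, with $R$ as in the statement. By faithful flatness we may assume $R$ is complete. Since $k$ is perfect, $R$ has a coefficient field $\kappa$ containing $k$ \cite[Theorem~28.3]{mat89}. So $R$ is a quotient of the $k$-algebra $\kappa[[t_1,\ldots,t_s]]$. As $A\{V\}$ is a polynomial ring, $x$ lifts to a test point $x'$ with values in this power series ring. The equality $N'(x')=N(x')$ then gives $N'(x)=N(x)$.
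\end{proof}

\begin{remark}
In Lemma~\ref{lem:descent} and Proposition~\ref{prop:induction}, regularity was used only to know that $R$ is a domain satisfying the conclusion of Theorem~\ref{thm:bhatt} for blow-ups. So in characteristic zero the same submodule $N'$ also works for the local rings of all varieties of dimension at most $s$ with rational singularities, whatever their embedding dimension.
\end{remark}

\end{document}
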